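# Four colors are hard: non-crossing Euclidean Steiner forests and tours have no approximation scheme

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given points of $k$ colors in the plane, we seek pairwise disjoint trees, or tours, of minimum total length, one through each color class. Both problems have a polynomial-time approximation scheme (PTAS) for $k\le2$. We prove that neither has one for any fixed $k\ge4$, unless every problem in NP can be solved in time $2^{N^\delta}$ for every $\delta>0$. When $k$ is part of the input, both are NP-hard to approximate within some constant factor. The main tool is a topological alphabet reduction, in which four colors simulate arbitrarily many by means of spirals at widely separated scales.

## 1. Introduction

The input is a set of $n$ points in the plane, each with one of $k$ colors. In *colored non-crossing Euclidean Steiner forest* ($k$-CESF) we seek pairwise disjoint trees of minimum total length, one containing each color class. In *$k$-ETSP* we seek closed curves instead of trees. The optimum is an infimum, and we may restrict attention to polygonal solutions. Allowing curves to touch without crossing gives the same infimum.

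### Previous results

| Colors | Forests | Tours |
|---|---|---|
| $1$ | PTAS [1, 11] | PTAS [1, 11] |
| $2$ | PTAS [4] | PTAS [5] |
| $3$ | $5/3+\varepsilon$ [4] | $5/3+\varepsilon$ [2] |
| $k$ | $k+\varepsilon$, $k-1+\varepsilon$ for even $k$, and $O(\sqrt n\log k)$ [4] | $k+\varepsilon$ [3] |

The forest problem was introduced by Efrat et al. [6]. Known lower bounds concern exact solutions, or the dependence of an approximation scheme on $\varepsilon$ [5]. To my knowledge, no result excluded a PTAS for either problem, even for unbounded $k$. Bereg et al. [4] asked whether $k$-CESF is APX-hard for some $k\ge3$.

### New results

Write $\mathrm{SUBEXP}=\bigcap_{\delta>0}\mathrm{DTIME}(2^{N^\delta})$.

**Theorem 1.** *Suppose $\mathrm{NP}\not\subseteq\mathrm{SUBEXP}$. There is $\varepsilon>0$ such that, for every fixed $k\ge4$, neither $k$-CESF nor $k$-ETSP has a polynomial-time $(1+\varepsilon)$-approximation. More generally, for every $C$ there is $\varepsilon>0$ for which time $2^{(\log n)^C}$ does not suffice.*

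This assumption is much weaker than the Exponential Time Hypothesis and is unaffected by the recent $2^{o(N)}$-time algorithms for 3SAT (see [10]). Theorem 1 follows from an unconditional reduction.

**Theorem 2.** *For every integer $L\ge1$ there are $\varepsilon_L\ge2^{-O(L)}$ and a deterministic algorithm with the following property. Given a 3SAT formula of size $N$, it computes in time $2^{O_L(N^{1/L})}$ a 4-colored point set and a number $Z_0$. For both problems, the optimum is at most $Z_0$ if the formula is satisfiable, and at least $(1+\varepsilon_L)Z_0$ otherwise.*

**Theorem 3.** *If $k$ is part of the input, both problems are NP-hard to approximate within some constant factor greater than $1$.*

For fixed $k$ the reduction takes superpolynomial time. It therefore answers the question of [4] in the sense of constant-factor inapproximability, but does not prove APX-hardness under polynomial-time reductions. The case $k=3$ remains open.

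### Idea of the proof

Dense parallel rows of terminals force a short transversal arc to meet the colors in a prescribed order. If the rows are long enough, all other wiring has negligible cost. The question becomes topological: which lists of words can be read, approximately, by disjoint arcs crossing $k$ disjoint connected sets?

An arc reading $(xyz)^d$ must spiral. Such spirals obstruct the patching arguments of [2, 4, 5]. We show that all arcs reading this word, even with errors, wind through one common family of nested curves. A spiral therefore behaves like a new color.

Four colors give four spirals, and from these we can build a spiral of spirals. Such structures at very different scales coexist, because the larger can walk around the smaller at negligible cost. Thus four colors simulate $B$ colors, with a size increase of $2^{O(B\log B)}$ and a loss in the gap that is *independent of $B$*. A constant number of rounds brings polynomially many colors down to four.

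Distinguishing words by their scale of repetition is an idea of Feldman [9] from ergodic theory. Our starting point is a gap version of planarization by vertex splitting, whose exact version is NP-hard by Eppstein et al. [7].

## 2. Words read by arcs

We work on the sphere, and all objects are piecewise linear. An *arc system* is a finite family of pairwise disjoint simple oriented arcs. Given pairwise disjoint closed sets $X_c$, one for each letter $c$, a curve *reads* the sequence of letters of the components of its intersection with $\bigcup_c X_c$.

A list of words is *realizable* if an arc system reads it with respect to pairwise disjoint connected finite graphs $X_c$ that meet the arcs in finitely many points. Some $X_c$ may be empty. We write $|W|$ for the total length of a list $W$.

**Lemma 4.** *A realizable list $W$ can be read with respect to discs whose boundaries cross the arcs transversally and which contain no arc end. It can also be read with respect to trees that cross the arcs transversally and have $O(|W|)$ edges in total. Replacing a factor $cc$ by $c$ preserves realizability.*

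*Proof.* Extend the arcs slightly, break all cycles of the $X_c$ away from the arcs, and thicken the resulting trees into discs. Each intersection point becomes a chord of a disc. The tree dual to the chords of each disc gives the second form.

To merge $cc$, add the subarc between the two points to the tree $X_c$ and break the resulting cycle away from the arcs. Then thicken, and take dual trees again. ∎

Let $S$ be a list of nonempty words, over the alphabet of letters that occur in it. Edit distance counts insertions and deletions. Define:

- $\operatorname{cost}(S)$, the minimum of $|W|$ over realizable lists $W$ obtained by inserting letters into the words of $S$;
- $\operatorname{ed}(S)$, the minimum total number of edits that make $S$ realizable.

We prove three reductions.

**Proposition A.** *There is $\gamma_0>0$ such that, for every $\eta>0$, a 3SAT formula can be mapped in polynomial time to a list $S$ with $\operatorname{cost}(S)\le(1+\eta)|S|$ if the formula is satisfiable, and $\operatorname{ed}(S)\ge\gamma_0|S|$ otherwise.*

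**Proposition B (alphabet reduction).** *There is an absolute constant $\kappa>0$ with the following property. Fix $\gamma,\eta\in(0,1]$. Given $B\ge2$ and a list $S$ over $K$ letters, one can compute in time $2^{O(B\log B)}|S|^{O(1)}$ a list $S'$ over $4\lceil K/B\rceil$ letters such that:*

1. *if $\operatorname{cost}(S)\le2|S|$, then $\operatorname{cost}(S')/|S'|\le\operatorname{cost}(S)/|S|+\eta$;*
2. *if $\operatorname{ed}(S)\ge\gamma|S|$, then $\operatorname{ed}(S')\ge\kappa\gamma|S'|$.*

**Proposition C.** *Fix $\gamma\in(0,1]$. A list $S$ over $k$ letters can be mapped in polynomial time to a $k$-colored point set and a number $Z$ such that, for both problems:*

1. *if $\operatorname{cost}(S)\le(1+\gamma/64)|S|$, the optimum is at most $(1+\gamma/32)Z$;*
2. *if $\operatorname{ed}(S)\ge\gamma|S|$, the optimum is at least $(1+\gamma/8)Z$.*

*Proof of Theorems 1–3.* Propositions A and C give Theorem 3.

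For Theorem 2, start with Proposition A. Its alphabet has size $K\le N^c$ for an absolute integer $c$. Put
$$t=2cL,\qquad B=8\lceil K^{1/t}\rceil,\qquad \gamma=\kappa^t\gamma_0,\qquad \eta=\frac{\gamma}{64(t+1)}.$$
Apply Proposition B $t$ times. Each application either leaves four letters or divides the alphabet size by at least $B/8$. So four letters remain at the end. Now apply Proposition C, with $Z_0=(1+\gamma/32)Z$ and $\varepsilon_L=\gamma/16$. The total time is $2^{O_L(B\log B)}N^{O_L(1)}\le2^{O_L(N^{1/L})}$.

If every ratio $1+\varepsilon$ could be achieved in time $2^{(\log n)^C}$, with $C\ge1$, then Theorem 2 would solve 3SAT in time $2^{O_L(N^{C/L})}$ for every $L$. This proves Theorem 1 for $k=4$. For larger $k$, add one distant terminal of each further color. ∎

### The gadget

Write $\bar t$ for the reverse of a word $t$. For letters $x,y,z,w$ and a *depth* $d$, put
$$v=wxwywz,\qquad u_d=v^d\,\bar v^{\,d}\,(xyz)^d,\qquad g_d(x,y,z,w)=u_d\,\bar u_d .$$
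This palindrome has length $30d$. It consists of a *guard* $v^d\bar v^{\,d}$, an *inward spiral* $(xyz)^d$, an *outward spiral* $(zyx)^d$, and a second guard. The variant $g_d^*$ is defined in the same way with $v=w$. We also substitute palindromes for $x,y,z,w$.

A *quad* is a set of four letters, labeled $0,1,2,3$ modulo $4$. For a quad, put
$$a_{r,s}=g_s(r,r+1,r+2,r+3).$$

Suppose an arc in a disc realization reads a word at edit distance $e$ from $t_1\cdots t_m$. We can cut the arc, at points outside the discs, into *blocks* corresponding to the $t_i$, whose edit distances sum to $e$. Ignoring the discs of letters absent from $t_i$ does not increase the distance of its block.

## 3. Spirals force nested curves

In this section, fix an arc system and four pairwise disjoint closed discs $D_x,D_y,D_z,D_w$. Their boundaries are transversal to the arcs and contain no arc end. Words are read with respect to these four discs only.

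An *$ab$-link* is a subarc joining $\partial D_a$ to $\partial D_b$ whose interior misses all four discs. We also fix a closed path $P\subset\partial D_x$, possibly empty, that misses the arc system.

**Lemma 5.** *There are integers $j_0\le0\le j_1$, pairwise disjoint Jordan curves $\Gamma_j$ for $j_0<j\le j_1$, called fences, and a locally constant function $h$ from their complement to $\{j_0,\dots,j_1\}$, such that $\Gamma_j$ separates $\{h<j\}$ from $\{h\ge j\}$. Moreover:*

- **(F1)** *$h=0$ on $D_w$. If there are $wx$-, $wy$- and $wz$-links, then $h\ge0$ everywhere.*
- **(F2)** *$\Gamma_j=F_j\cup P_j$, where $F_j$ is a path in $\partial D_x\setminus P$ and $P_j$ is a path missing the arc system. The path $P_j$ can be taken arbitrarily close to a subarc that reads at most four letters, including $x$, $y$ and $z$.*
- **(F3)** *Suppose a subarc reads a word within edit distance $e$ of $(xyz)^\ell$ or $(zyx)^\ell$. Then it crosses at least $\ell/5-O(e+1)$ fences exactly once, and it has only $O(e+1)$ crossings with the other fences.*

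By (F2), a subarc that reads $\ell$ letters crosses fences at most $2\ell$ times. Hence $h$ varies along it by at most $2\ell$.

*Proof.* If there is no $xy$-link or no $xz$-link, take no fences. In that case $\ell=O(e+1)$ in (F3). So assume both kinds of link exist.

*A cut.* Two disjoint connected sets outside the interior of $D_x$ cannot meet $\partial D_x$ in four alternating points. Apply this to $D_y$ with all $xy$-links and to $D_z$ with all $xz$-links. The ends of these two kinds of link on $\partial D_x$ lie in disjoint closed intervals $I_y$ and $I_z$, which we take minimal.

The path $P$ contains no link end, so it meets at most one of these intervals. The lemma is symmetric in $y$ and $z$, because $(xzy)^\ell$ is within two edits of $(zyx)^\ell$. We may therefore assume that $P$ misses $I_y$. Let $X\subset\partial D_x$ be a slight enlargement of $I_y$, and order $X$ from one end to the other.

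*Turns.* A *turn* is a subarc that, in one of its two orientations, leaves $D_x$ along an $xy$-link, passes once through each of $D_y,D_z,D_x$ in that order, and stops at the start of another $xy$-link. It reads no other letters. A turn $p$ meets $X$ only at its start $a(p)$ and its end $b(p)$. It leaves $X$ on the side exterior to $D_x$ and returns on the interior side.

Cut the sphere open along $X$. The result is a disc in which the turns are disjoint chords from one bank of $X$ to the other. Therefore
$$a(p)<a(p')\iff b(p)<b(p').\tag{1}$$
Let $I_p\subset X$ be the closed interval between $a(p)$ and $b(p)$. By (1), no such interval contains the interval of another turn.

*Fences.* Choose an inclusion-maximal family of turns with pairwise disjoint intervals. In the cut disc, push each chosen turn slightly toward the upper end of $X$. This gives a path $P_j$ that misses all arcs. Close it with the interval $F_j\subset X$ between its ends.

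The resulting Jordan curves are pairwise disjoint and satisfy (F2). Each separates the part of $X$ below $F_j$ from the part above. So they are nested in the order of their intervals. They all miss $D_w$. Define $h$ at a point as the number of fences that have the point on their upper side, minus the corresponding number for $D_w$. Index the fences accordingly.

*Proof of (F1).* Suppose the three kinds of $w$-link exist, and let $\omega\in\partial D_x$ be the end of a $wx$-link. The union of $D_w$, $D_z$ and the $wx$-, $wz$- and $xz$-links is connected. It is disjoint from $D_y$ and the $xy$-links. By non-alternation, $\omega\notin I_y$. Symmetrically, $\omega\notin I_z$.

Hence the $wx$-link, followed by a piece of the gap between $I_y$ and $I_z$, joins $D_w$ to an end of $X$ without meeting a fence. Choosing this as the lower end of $X$ gives $h\ge0$.

*Proof of (F3).* Orient the subarc $\beta$ so that its word is close to $(xyz)^\ell$. Call a crossing of $X$ *forward* if it leaves $D_x$, and *backward* otherwise. All but $O(e+1)$ letters $x$ of $\beta$ occur in a factor $zxy$. Each such letter crosses $X$ exactly once, forward. So $\beta$ has $O(e+1)$ backward crossings.

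Successive crossings of a fixed Jordan curve go in opposite directions. Thus the crossings of $\beta$ with a fixed fence alternate between forward and backward. If there are at least two, at least a third of them are backward. Fences crossed more than once therefore account for only $O(e+1)$ crossings.

Now consider five consecutive turns of $\beta$, with successive ends $a_0,\dots,a_5$. By (1), this sequence is strictly monotone. By maximality, some chosen interval meets the interval between $a_2$ and $a_3$. It contains neither $a_0$ nor $a_5$, since otherwise it would strictly contain the interval of a turn. So its fence separates $a_0$ from $a_5$ and is crossed within these five turns.

The subarc $\beta$ contains $\ell/5-O(e+1)$ internally disjoint groups of five consecutive turns. Subtracting the $O(e+1)$ crossings found above proves (F3). ∎

Call a fence *far* if $|j|>100$.

**Lemma 6.** *There is an absolute constant $C_1$ such that the following holds for $d\ge C_1$. Let $\beta$ be a subarc, with ends off the fences, whose word is at edit distance $e$ from a word $t$.*

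- **(a)** *If $t=g_d(x',y',z',w')$ for an ordering of the four letters with $w'\ne w$, then $\beta$ crosses far fences $O(e)$ times.*
- **(b)** *If $t$ is $g_d(x,y,z,w)$ or $g_d^*(x,y,z,w)$, then, apart from $O(e+1)$ crossings, $\beta$ crosses each far fence at most twice.*
- **(c)** *Suppose $e\le d/C_1$. In both cases, $\beta$ meets $D_w$, and $|h|<d/20$ at its ends. In case (b), $\beta$ contains a point with $|h|>d/10$. If $t=g_d(x,y,z,w)$, then $h>d/10$ at this point.*

*Proof.* Call a word *dense* if every letter is within ten positions of a $w$. Guards are dense, and so is all of $t$ in case (a). Suppose a subarc reads a word within $e$ edits of a dense word. Then all but $O(e)$ of its letters are within ten positions of a $w$, and $|h|\le22$ at those letters. So it crosses far fences $O(e)$ times. This proves (a). For (b), apply this observation to the two guards, and apply (F3) to the two spirals.

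For (c), consider the first $e+1$ copies of $v$ in a guard, and the last $e+1$ copies of $\bar v$. In each group some copy is untouched by edits. So $\beta$ meets $D_w$, and $|h|=O(e+1)$ at both ends of each guard.

In case (b), every fence that the inward spiral crosses exactly once separates the ends of that spiral. By (F3), the values of $h$ at these ends differ by at least $d/5-O(e+1)$. The stated bounds follow if $C_1$ is large. Finally, an untouched copy of $wxwywz$ supplies the three links needed for $h\ge0$. ∎

## 4. Building spirals

We use the theorem of Pach and Wenger [12] (see also [13]) in the following form.

> A plane multigraph with at most $m$ vertices and $m$ edges can be redrawn with its vertices at prescribed distinct points and with $O(m)$ segments per edge, preserving all cyclic orders at vertices up to a global reflection.

This form follows from the version for simple planar graphs by subdividing and triangulating. If the prescribed points are interior to a line segment, the drawing can be squeezed into any neighborhood of that segment. The number of segments grows by at most a constant factor.

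A *picture* is a family of pairwise disjoint trees, one per letter. Let $\lambda$ be their total number of edges as abstract graphs. A *port* is a closed disc whose boundary crosses the trees transversally. Its *perimeter* is the number of these crossings.

**Lemma 7 (routing).** *Let $H$ be a plane multigraph with at most $m$ vertices and $m$ edges, where $m\ge2$. Assign to its vertices pairwise disjoint ports of total perimeter $q$. The edges of $H$ can be drawn as disjoint curves outside the ports, joining the appropriate ports, so that they read at most $(q+\lambda)m^{O(1)}$ letters in total. Cyclic orders are preserved up to a global reflection.*

*Proof.* Outside the ports, the trees form a forest with at most $q+\lambda$ edges. Following a spanning tree of its dual graph, draw a tree outside the ports that has one leaf on each port and crosses each forest edge at most once. Cut open the boundary of a thin neighborhood of this tree. This gives a simple path $\pi$ that visits every port once and reads $O(q+\lambda)$ letters.

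Collapse each port to a point and straighten $\pi$ by a homeomorphism. In a thin neighborhood of $\pi$, the forest now consists of $O(q+\lambda)$ straight pieces. Draw $H$ in this neighborhood by the Pach–Wenger theorem, in general position. Each of its $O(m^2)$ segments crosses each piece at most once. Finally, restore the ports. ∎

A port *carries* a word $t$ with *excess* $\theta$ if its boundary, from a suitable point and in a suitable direction, reads a supersequence of $t$ of length at most $(1+\theta)|t|$. A *kit* for palindromes $(x,y,z,w)$ is a pair of disjoint ports: a guard port carrying $v$ and a spiral port carrying $xyz$. Here $v=wxwywz$, or $v=w$ for the variant $g^*$.

Suppose a path passes through the guard port of a kit and ends at its spiral port. We can turn it into a *tail of depth $d$*:

- In a thin collar of the guard port, it spirals inward $d+2$ times. It then returns along the outer side of that spiral and leaves at its prescribed exit point.
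- In a thin collar of the spiral port, it spirals inward $d+1$ times and stops.

Inside the ports, the tail reads a supersequence of $u_d$ of length at most $(1+\theta)(1+2/d)|u_d|$. Removing the collars from the two ports leaves a kit with the same boundary words, disjoint from the tail.

**Lemma 8 (substitution).** *Let $W$ be a realizable list of nonempty words over $K$ letters. Suppose that, in one picture, these letters have pairwise disjoint kits of excess at most $\theta$ and total perimeter $q$. Let $\varphi(c)$ be the gadget word for the kit of $c$, with some depth at least $d$. Then*
$$\operatorname{cost}(\varphi(W))\le(1+\theta)(1+2/d)\,|\varphi(W)|+(q+\lambda)(K+|W|)^{O(1)}.$$

*Proof.* Take a disc realization of $W$ and contract each disc to a vertex. Together with the arc ends, this gives a plane multigraph. The chords of disc $c$ define a non-crossing pairing of the edge ends at vertex $c$.

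Give every vertex a tiny port of perimeter zero. Attach to each vertex $c$ a pendant path through the guard port to the spiral port of its kit. Apply Lemma 7 and turn each pendant path into a tail.

At $c$, gather the original edge ends into a parallel cable and run the cable along the tail. At the far end, join the strands according to their non-crossing pairing. Every former chord of disc $c$ now runs along the tail and back, so it reads a supersequence of $\varphi(c)$. Each letter read outside the ports is repeated $O(|W|)$ times. ∎

**Lemma 9 (many scales).** *A quad has a picture with $\lambda=O(1)$ and four disjoint kits of excess $0$, one for each tuple $(r,r+1,r+2,r+3)$.*

*Moreover, there is an absolute constant $C_2$ such that the following holds for $B\ge2$, $R\ge B^{C_2}$ and $s_i=R^i$. The picture has $B$ pairwise disjoint kits of excess at most $B^{C_2}/R$, where the $i$-th kit is for $(a_{0,s_i},a_{1,s_i},a_{2,s_i},a_{3,s_i})$.*

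*Proof.* View the sphere as a tetrahedron with vertices $0,1,2,3$. Put a small port around each vertex and around each face center. Tree $r$ has its center at vertex $r$ and three legs, which end in the ports of the three incident faces.

For each $r'\ne r$, add to tree $r$ a side branch that starts outside the ports. It ends in the port at $r'$, in the sector containing the edge $rr'$. The two branches belonging to this edge start in opposite faces and can be drawn disjointly.

The port at a vertex $w$ now reads $wxwywz$, and the port of the opposite face reads $xyz$. These are the four *base kits*.

We build the other kits in stages $i=1,\dots,B$, maintaining four base kits disjoint from all kits built so far. At stage $i$, take the following plane graph:

- a copy of $K_{2,3}$ with sides $\{o,b_3\}$ and $\{b_0,b_1,b_2\}$, whose vertices have tiny ports;
- for each $r$, a pendant path from $b_r$ through base kit $r$;
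- an isolated vertex for each port built at an earlier stage.

Route this graph by Lemma 7, and turn the pendant paths into tails of depth $s_i$. Continue the edges of $K_{2,3}$ at $b_r$ in parallel along its tail. For $r\le2$, leave the two ends free. For $r=3$, join the three ends at one point.

This produces two disjoint trees with three legs each. One is centered at $o$, and the other at the far end of tail $3$. The boundaries of their thin neighborhoods traverse every leg out and back. They therefore carry, respectively,
$$a_0a_1a_2\qquad\text{and}\qquad a_3a_0a_3a_1a_3a_2,\qquad\text{where }a_r=a_{r,s_i}.$$
Take these neighborhoods as the $i$-th kit, and remove the used collars from the base kits.

Inductively, all earlier excesses are at most $1$. So the total perimeter before stage $i$ is $O(s_{i-1})$, where $s_0=1$. Routing therefore adds $B^{O(1)}s_{i-1}$ letters. The new excess is at most $2/s_i+B^{O(1)}s_{i-1}/s_i\le B^{C_2}/R$. ∎

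## 5. From 3SAT to words

Consider a graph with some vertices marked *splittable*. A *split* replaces each marked vertex by two copies and distributes its edges between them.

**Lemma 10.** *There are $\gamma_1>0$ and a polynomial-time map from 3SAT formulas to marked graphs $G=(V,E)$ with the following property. If the formula is satisfiable, then $G$ has a planar split. Otherwise, at least $\gamma_1|E|$ edges must be deleted before it has one.*

*Proof.* We use the PCP theorem in the form given by Feige [8]. It is NP-hard to distinguish satisfiable formulas from those in which every assignment violates a fixed positive fraction of the clauses, even if every clause has three distinct variables and every variable occurs five times.

Replace each variable by five copies, one per occurrence, joined by a cycle of implications. The gap remains constant. Now every clause has two or three distinct variables, every variable occurs three times, and every literal occurs once or twice.

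Construct $G$ as follows.

- Each clause has nine *anchor* vertices. A clause with two literals also has a *dummy* vertex adjacent to its nine anchors.
- Each variable $p$ has a vertex $t_p$. Let $A_p^+$ and $A_p^-$ be the anchors of the clauses containing $p$ and $\neg p$, respectively.
- For each $(a,b)\in A_p^+\times A_p^-$, there is a splittable *connector* adjacent to $t_p$, $a$ and $b$.

The size of $G$ is linear in the number of clauses.

Suppose we have a satisfying assignment. Split each connector so that one copy joins $t_p$ to the anchor of the false literal, and the other copy is pendant. Call $t_p$ an *owner* of the clauses containing its false literal, and call each dummy an owner of its clause.

Every clause has at most two owners, and every owner has at most two clauses. So the ownership graph is a union of paths and cycles. Up to pendant vertices, subdivisions and parallel edges, the split graph arises from it by replacing each clause with nine twins of degree at most two. It is therefore planar.

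Conversely, suppose that deleting $m$ edges permits a planar split. Call a variable *intact* if no edge of its connectors was deleted. Say that $t_p$ *reaches* an anchor if some connector copy is adjacent to both.

Let $p$ be intact. If $t_p$ reaches neither $a\in A_p^+$ nor $b\in A_p^-$, then one copy of their connector joins $a$ to $b$. Three unreached anchors on each side would thus give a subdivided $K_{3,3}$. So on at least one side, $t_p$ reaches all but at most two anchors. Make the literal of such a side false. Assign the other variables arbitrarily.

Suppose a clause is violated although its variables are intact and its dummy, if any, lost no edge. Then three vertices each reach, or are adjacent to, at least seven of its nine anchors. They share three anchors, which again gives a subdivided $K_{3,3}$. Hence at most $3m$ clauses are violated. ∎

*Proof of Proposition A.* Give every vertex $p$ of $G$ a private quad. Let $\varphi(p)=g_d^*(0,1,2,3)$ if $p$ is splittable, and $\varphi(p)=g_d(0,1,2,3)$ otherwise. Here $d\ge C_1$ is a multiple of $20$. Let $S$ contain the word $\varphi(p)\varphi(p')$ for each edge $pp'$. Then $|S|=\Theta(d|E|)$.

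*Completeness.* The edges of a planar split form a realizable list of two-letter words, whose letters are the vertices of the split. Lemma 9 supplies a kit for each unmarked vertex.

The quad of a splittable vertex has *two* disjoint kits for $g^*$. Draw $x,y,z$ as three paths joining two ports, and draw $w$ as a path joining two further ports. Give one kit to each copy of the vertex.

Place all these pictures side by side. Lemma 8 gives $\operatorname{cost}(S)\le(1+2/d)|S|+|E|^{O(1)}$. A polynomially large $d$ makes this at most $(1+\eta)|S|$.

*Soundness.* Take a disc realization at total edit distance $e=\operatorname{ed}(S)$ from $S$, and cut each arc into its two blocks. Apply Lemma 5 to each quad, with $P$ empty. Choose an integer $j\in(d/20,d/10]$ uniformly at random.

Assign the path $F_j$ of its quad to each unmarked vertex. Assign the two paths $F_j$ and $F_{1-j}$ to each splittable vertex. Paths that do not exist are taken to be empty. All assigned paths are pairwise disjoint.

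By Lemma 6(c), a block with at most $d/C_1$ edits meets a path assigned to its vertex. At most $C_1e/d$ blocks have more edits. A block can meet a path of another vertex only at an inserted letter, and each inserted letter does so with probability at most $40/d$.

So, for some $j$, all but $O(e/d)$ edges $pp'$ have an arc that meets paths of both $p$ and $p'$, and of no other vertex. On each such arc, keep a minimal subarc joining a path of $p$ to a path of $p'$. Contracting the assigned paths gives a planar split of the remaining graph.

If the formula is unsatisfiable, Lemma 10 now gives $e=\Omega(d|E|)=\Omega(|S|)$. The implied constant does not depend on $\eta$. ∎

## 6. Alphabet reduction

We now prove Proposition B. Divide the alphabet of $S$ into $\lceil K/B\rceil$ groups of at most $B$ letters, and give each group a new quad.

Let $R$ be a multiple of $20$ of order $B^{C_2}/\min(\gamma,\eta)$, with a sufficiently large constant factor. In particular, $R\ge\max(10^4,C_1)$. Let $\Lambda=R^{B+1}|S|^{C_3}$ for a sufficiently large absolute integer $C_3$.

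For the $i$-th letter $c$ of a group, put $s_c=R^i$ and $d_c=\Lambda/s_c$. Over the quad of its group, define
$$\varphi(c)=g_{d_c}\big(a_{0,s_c},\,a_{1,s_c},\,a_{2,s_c},\,a_{3,s_c}\big).$$
This word has length $900\Lambda$. Set $S'=\varphi(S)$. The running time is as claimed.

### Completeness

Let $W$ attain $\operatorname{cost}(S)\le2|S|$. Lemma 9 gives every old letter its own kit, of excess at most $B^{C_2}/R$. The total perimeter is $O(KR^B)$, and every $d_c$ is at least $R$. The list $\varphi(W)$ arises from $S'$ by insertions, so Lemma 8 gives
$$\operatorname{cost}(S')\le(1+B^{C_2}/R)(1+2/R)\cdot900\Lambda|W|+O\big(R^B|S|^{O(1)}\big).$$
Dividing by $|S'|=900\Lambda|S|$ proves part 1.

### Soundness

Fix a disc realization at total edit distance $\operatorname{ed}(S')$ from $S'$. Cut its arcs into blocks $\alpha$, one for each letter occurrence in $S$. Cut a block for $c$ into $30d_c$ *sub-blocks* $\beta$, one for each factor $a_{r,s_c}$. Write $e(\alpha)$ and $e(\beta)$ for their edit distances.

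We will choose random pairwise disjoint paths $T_c$, one for each old letter, some possibly empty. They will satisfy, for every block $\alpha$ of a letter $c$,
$$\Pr[\alpha\cap T_c=\varnothing]=O\!\left(\frac{e(\alpha)}{\Lambda}+\frac1R\right),\tag{2}$$
$$\mathbb E\sum_{c'\ne c}|\alpha\cap T_{c'}|=O\!\left(\frac{e(\alpha)}{\Lambda}+\frac1R\right).\tag{3}$$
All implied constants from here to the end of the section are absolute.

**Step 1: four families of discs.** Consider one quad and ignore the discs of all other quads. Suppose some pair of its letters has no link. Each of the six pairs is adjacent at least $s-1$ times in $a_{r,s}$, so every block of this group has $e(\alpha)=\Omega(\Lambda)$. We then set $T_c=\varnothing$ throughout the group, and (2) holds for it.

Otherwise, apply Lemma 5 to each tuple $(r,r+1,r+2,r+3)$, with $P$ empty. We obtain functions $h_r\ge0$ and fences $\Gamma_{r,j}=F_{r,j}\cup P_{r,j}$. Let $E_{r,j}$ be the closed disc bounded by $\Gamma_{r,j}$ on the side $\{h_r\ge j\}$. If this fence does not exist, let $E_{r,j}$ be empty.

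*For $j>100$, the discs $E_{0,j},\dots,E_{3,j}$ are pairwise disjoint.*

To see this, let $r\ne r'$. The subarc followed by $P_{r,j}$ reads at most four letters, including $r$, $r+1$ and $r+2$. One of these is $r'+3$, on whose disc $h_{r'}=0$. So $h_{r'}\le8$ along the subarc. It therefore misses $E_{r',50}$, whose interior contains $E_{r',j}$. Taking the paths in (F2) close enough to their subarcs, we ensure that $P_{r,j}$ misses $E_{r',j}$. Likewise, $P_{r',j}$ misses $E_{r,j}$.

The paths $F_{r,j}$ and $F_{r',j}$ lie on disjoint original discs. Hence the two fences are disjoint, and each lies outside the disc of the other. So the two discs are disjoint.

**Step 2: choosing $T_c$.** Write $s=s_c$ and $d=d_c$. Choose an integer $j\in(s/20,s/10]$ uniformly at random. If one of the four discs $E_{r,j}$ is empty, put $T_c=\varnothing$.

Otherwise, apply Lemma 5 again, now to the discs $(E_{0,j},\dots,E_{3,j})$ and with $P=P_{0,j}$. It yields disjoint paths $F'_{j'}\subset F_{0,j}$. Choose an integer $j'\in(d/20,d/10]$ uniformly at random. Put $T_c=F'_{j'}$ if this path exists, and $T_c=\varnothing$ if it does not.

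Different letters of a group use disjoint ranges of $j$, and different groups use disjoint original discs. Therefore the paths $T_c$ are pairwise disjoint.

**Step 3: proof of (2).** Let $\beta$ be a sub-block of $\alpha$ for $a_{r,s}$. Its *coarse word* is the word it reads with respect to $E_{0,j},\dots,E_{3,j}$.

Call a crossing of $\beta$ with a far fence *exceptional* if the fence belongs to a family other than $r$, or if $\beta$ has already crossed that fence twice. By Lemma 6(a) and (b), there are $O(e(\beta)+1)$ exceptional crossings. Let $Y$ count those on fences of the chosen index $j$. Then
$$\mathbb EY=O\big((e(\beta)+1)/s\big).$$

The coarse word has at most $Y+3$ letters. Suppose $Y=0$ and $e(\beta)\le s/C_1$. By Lemma 6(c), $\beta$ starts and ends outside all four discs, and it enters $E_{r,j}$. Its coarse word is then exactly $r$. In all cases, the expected edit distance of the coarse word from $r$ is therefore $O((e(\beta)+1)/s)$.

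Let $e'$ be the edit distance of the coarse word of $\alpha$ from $g_d(0,1,2,3)$. Summing over sub-blocks gives
$$\mathbb Ee'=O\big((e(\alpha)+d)/s\big).$$
Here a cut point inside a disc costs one further edit. This happens only next to a sub-block with $e(\beta)>s/C_1$, so it is covered by the bound.

If $e'\le d/C_1$, then all four discs are nonempty. Lemma 6(c), applied to these discs, shows that $\alpha$ crosses every fence with index in $(d/20,d/10]$. By (F2), it meets $T_c$. Markov's inequality now gives
$$\Pr[\alpha\cap T_c=\varnothing]=O\!\left(\frac{e(\alpha)}{sd}+\frac1s\right).$$
Since $sd=\Lambda$ and $s\ge R$, this is (2).

**Step 4: proof of (3).** Call a point of $\alpha$ a *candidate for $c'$* if it lies on a path $F_{0,j}$ of the quad of $c'$, with $j\in(s_{c'}/20,s_{c'}/10]$. Only candidates for $c'$ can lie on $T_{c'}$. A point is a candidate for at most one letter $c'$, and it then lies on $T_{c'}$ with probability at most
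$$\frac{20}{s_{c'}}\cdot\frac{20}{d_{c'}}=\frac{400}{\Lambda}.$$
It therefore suffices to show that $\alpha$ has $O(e(\alpha)+\Lambda/R)$ candidates for letters other than $c$.

Candidates for letters of other groups occur at inserted letters. There are at most $2e(\alpha)$ of them.

Candidates for other letters of the same group have index in $(100,\,s/(10R)]$ or above $Rs/20$. We count them in a sub-block $\beta$ for $a_{r,s}$.

- If $e(\beta)>s/C_1$, then $\beta$ reads only $O(e(\beta))$ letters. So it has $O(e(\beta))$ candidates.
- If $r\ne0$, Lemma 6(a) gives $O(e(\beta))$ candidates.
- If $r=0$ and $e(\beta)\le s/C_1$, Lemma 6(b) gives $O(s/R+e(\beta)+1)$ candidates in the lower range. Also, $\beta$ meets the disc of letter $3$ and reads at most $31s$ letters. So $h_0\le62s<Rs/20$ on $\beta$, and there are no candidates in the upper range.

There are $30\Lambda/s$ sub-blocks, and $s\ge R$. The total is $O(e(\alpha)+\Lambda/R)$, which proves (3).

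**Step 5: decoding.** The words that the arcs read with respect to the paths $T_c$ form a realizable list. In each block for a letter $c$, merge consecutive copies of $c$, as Lemma 4 permits.

If the block meets the other paths $\sigma$ times, its word is now within $2\sigma$ edits of $c$, plus one edit if it misses $T_c$. By (2) and (3), some outcome of the random choices shows that
$$\operatorname{ed}(S)\le C_4\left(\frac{\operatorname{ed}(S')}{\Lambda}+\frac{|S|}{R}\right)$$
for an absolute constant $C_4$. We chose $R$ large enough that $R\ge2C_4/\gamma$. So if $\operatorname{ed}(S)\ge\gamma|S|$, then
$$\operatorname{ed}(S')\ge\frac{\gamma\Lambda|S|}{2C_4}=\frac{\gamma}{1800\,C_4}\,|S'|.$$
This proves Proposition B. ∎

## 7. From words to points

We prove Proposition C. In this section $N=|S|$. The integers $M$ and $1/\tau$, chosen below, are polynomial in $N$.

Give the $i$-th word $s$ of $S$ the square $[2i,2i+1]\times[0,1]$. Let $s^+$ be $s$ with every letter doubled. In the square, place $4M|s|$ equally spaced horizontal unit segments, called *rows*. Color them from top to bottom by
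$$\big(s^+\,\overline{s^+}\big)^M .$$
The rows form $2M$ *bands*, each colored by $s^+$ or its reverse. Consecutive rows are at least $\delta=1/(5MN)$ apart.

On each row, place terminals of its color at spacing $\tau$, including both ends. Let $Z=4MN$, the total length of all rows.

### Completeness

Let $W$ attain $\operatorname{cost}(S)$, and take the tree realization from Lemma 4. Contracting each arc to a vertex gives a plane multigraph with $O(N)$ edges. By the Pach–Wenger theorem, draw it close to a horizontal segment of length $O(N)$, with the contracted arcs at the centers of their squares.

Push the drawing radially out of the squares. By adding at most one lap around a square to each edge end, we can prescribe where the edges arrive, subject to their cyclic order. This wiring has length $N^{O(1)}$, with a bound independent of $M$.

Let $w\in W$ be the word that extends $s$. Undo the contraction of its arc by inserting a cable of $|w|$ parallel strands. Let the cable snake across the square $2M$ times, once along each band. The strand for a letter of $s$ runs between the two rows of that letter. Strands for inserted letters run outside these pairs of rows. A U-turn costs $O(1/M)$ per strand. We obtain disjoint trees of total length at most $2M|W|+N^{O(1)}$.

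Thicken the trees into thin disjoint discs, widening each strand that lies between a pair of rows until it fills the strip between them. The boundaries of the discs are disjoint tours that contain all rows. Their total length is at most
$$4M|W|+N^{O(1)}\le(1+\gamma/32)Z,$$
provided $M$ is a sufficiently large polynomial. Removing a short terminal-free piece of each tour gives a solution to the forest problem.

### Soundness

Suppose that pairwise disjoint connected polygonal graphs $X_c$ contain the color classes and have total length at most $(1+\gamma/8)Z$. This covers both trees and tours. We show that $\operatorname{ed}(S)<\gamma N$.

For a row of color $c$, call $\xi\in[0,1]$ *bad* if $X_c$ misses the vertical segment of half-length $\delta/3$ centered on the row at relative abscissa $\xi$.

Suppose that $b$ of the intervals between consecutive terminals of the row contain a bad value. Choose one bad value in each. Their vertical segments bound $b-1$ boxes with disjoint interiors, each containing a terminal. The connected set $X_c$ must leave each box through its top or bottom. Hence $(b-1)\delta/3\le2Z$.

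There are $Z$ rows, so the values that are bad for some row have measure at most $Z\tau(1+6Z/\delta)$. Choose $\tau$ to make this at most $\gamma/100$.

Let $f(\xi)$ count the intersections of $\bigcup_cX_c$ with the vertical lines at relative abscissa $\xi$ through all squares. The integral of $f$ is at most the total length of the $X_c$. So there is a value $\xi$, bad for no row, with
$$f(\xi)\le\frac{1+\gamma/8}{1-\gamma/100}\,Z<(1+\gamma/4)\,4MN .$$

In each square, divide this vertical line into $2M$ segments, one per band, and keep the segment with the fewest intersections. Suitably oriented, it reads a supersequence of $s^+$. The kept segments form an arc system that reads fewer than $(2+\gamma/2)N$ letters. So fewer than $\gamma N/2$ of these letters are extra.

By Lemma 4, we may merge every doubled letter whose two copies are adjacent. Each extra letter prevents at most one merge. The result is a realizable list within fewer than $\gamma N$ edits of $S$. This proves Proposition C and completes the proofs of Theorems 1–3. ∎

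## 8. Remaining questions

Four letters are necessary for this method, because every list of words over three letters is realizable. Take three meridians that stop short of the poles, and give each word its own band of latitudes. An arc moving steadily north within that band can touch or cross the meridians in any order.

Under the assumption of Theorem 1, $k=3$ is now the only fixed number of colors for which the existence of a PTAS is open. It is also open whether Theorem 1 holds assuming only $\mathrm P\ne\mathrm{NP}$.
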